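# Bounds on Lorentz Violation in the Weak Gauge Sector from Photon–Z Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** When Lorentz violation is removed from the photon kinetic term, the CPT-even electroweak gauge sector of the Standard Model Extension retains 19 coefficients $k_W$. Møller scattering bounds two combinations of them at $3.4\times10^{-7}$, and future electron–proton colliders have been proposed as a way to do better. We show that these coefficients still alter photon propagation at tree level. Mixing with the $Z$ makes the photon subluminal for either sign of $k_W$, so that energetic nuclei radiate in vacuum. Nine observed cosmic rays then bound all 19 components simultaneously below $2.1\times10^{-15}$, for any primaries up to iron. This improves the Møller bound by eight orders of magnitude and extends it to the whole parameter space.

## I. Introduction

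Small departures from Lorentz invariance are usually described with the Standard Model Extension (SME) of Colladay and Kostelecký [1]. Many of its photon and fermion coefficients are known to be extremely small [2], but much less is known about the weak bosons. The CPT-even terms for the electroweak gauge fields are

$$
\mathcal L=-\tfrac14(k_B)_{\kappa\lambda\mu\nu}B^{\kappa\lambda}B^{\mu\nu}-\tfrac12(k_W)_{\kappa\lambda\mu\nu}\,{\rm tr}\,(W^{\kappa\lambda}W^{\mu\nu}).\tag{1}
$$

Each tensor is real and small, has the Riemann symmetries and no double trace, and so has 19 components. The photon combination $k_F=\cos^2\theta_W\,k_B+\sin^2\theta_W\,k_W$ is tightly constrained. Following Refs. [3,4], we set it to zero, along with the other SME coefficients. With $k\equiv k_W$ and $t\equiv\tan\theta_W$, the neutral quadratic terms are then

$$
\mathcal L=-\tfrac14k_{\kappa\lambda\mu\nu}\left[2t\,F^{\kappa\lambda}Z^{\mu\nu}+(1-t^2)Z^{\kappa\lambda}Z^{\mu\nu}\right].\tag{2}
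$$

Fu and Lehnert [3] restricted $k$ to a three-parameter family, described by a vector $\boldsymbol\xi$, and obtained $(\xi_x^2+\xi_y^2)^{1/2}<3.4\times10^{-7}$ from Møller scattering. Michel and Sher [4] calculated the asymmetry in deep inelastic scattering for the same family and argued that the FCC-eh could improve on this. Chung [5] recently reached a sensitivity near $10^{-2}$ to other components using SLD data. Photon stability also gives a one-sided estimate for a trace of $k$ [6].

Much smaller numbers have been obtained from loop effects. Gagnon and Moore [7] used the electroweak parton content of the proton to bound differences of limiting speeds at about $10^{-21}$, assuming rotational invariance and single-hadron cosmic rays. Hernández-Juárez et al. [8] estimated that the birefringent part of $k_W$ is below $10^{-30}$, provided that its radiative contribution to $k_F$ is not cancelled. Where their assumptions hold, these limits can be stronger than ours. However, they constrain induced photon and fermion coefficients, whose renormalized values are independent parameters of the SME. They do not exclude the case studied in Refs. [3,4], in which those values vanish.

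In this paper we show that this case is constrained at tree level. A single insertion of Eq. (2) leaves the photon pole in place. Two insertions move it by an amount of order $k^2\omega^4/M_Z^2$, which is large at cosmic-ray energies and always has the same sign. To our knowledge, this gives the first simultaneous two-sided bound on all 19 components.

The closest earlier work is that of Colladay, Noordmans and Potting. For the CPT-odd coefficients, they showed that photon–$Z$ mixing changes the photon dispersion relation [9], and they used cosmic rays to constrain the $W$ [10]. The vacuum Cherenkov argument is that of Coleman and Glashow [11]. Klinkhamer and Risse [12] applied it to events from many directions in order to bound the nonbirefringent part of $k_F$.

Section II derives the dispersion relation and the energy loss of a nucleus. Section III gives the bounds and our conclusions.

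## II. Photon Emission by Cosmic Rays

We work in the Sun-centered frame [13] and write $M\equiv M_Z$. Consider a plane wave in the fields $V=(A,Z)^T$, with momentum $q=(\omega,\mathbf q)$ and $q^2\ne0$. The divergence of the $Z$ equation of motion gives $q\cdot Z=0$, and we choose the gauge $q\cdot A=0$. The equations of motion become

$$
q^2V^\nu=\begin{pmatrix}0&0\\0&M^2\end{pmatrix}V^\nu+\begin{pmatrix}0&t\\t&1-t^2\end{pmatrix}Y^\nu{}_\sigma V^\sigma,\qquad Y^{\nu\sigma}=-2k^{\mu\nu\rho\sigma}q_\mu q_\rho .\tag{3}
$$

The same operator $Y$ acts on both fields. If both are polarized along an eigenvector of $Y$ orthogonal to $q$, with eigenvalue $y$, then

$$
q^2\left[q^2-M^2-(1-t^2)y\right]=t^2y^2 .\tag{4}
$$

This relation is exact at tree level. As a quadratic in $q^2$, its roots have product $-t^2y^2$. One root is therefore spacelike for either sign of $y$. We denote it by $q^2=-Q^2$.

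We need $y$ for $Q\ll\omega$. Let $\mathbf n=\mathbf q/|\mathbf q|$ and $n=(1,\mathbf n)$. Let $e=(0,\mathbf e)$ be a unit transverse polarization at angle $\psi$ about $\mathbf n$. Then

$$
K\equiv k^{\kappa\lambda\mu\nu}n_\kappa e_\lambda n_\mu e_\nu=\rho(\mathbf n)+\sigma(\mathbf n)\cos2(\psi-\psi_0),\qquad\sigma\ge0 .\tag{5}
$$

The functions $\rho$ and $\sigma$ are given in Appendix A. The transverse block of $Y$ is $2\omega^2K$, up to terms of order $kQ^2$.

The remaining polarization is $\ell=(|\mathbf q|,\omega\mathbf n)/Q$. The components of $q^\mu\ell^\nu-q^\nu\ell^\mu$ are only of order $Q$. Hence the mixed entries of $Y$ are of order $k\omega Q$, and its $\ell\ell$ entry is of order $kQ^2$. The eigenvalue of largest magnitude thus has

$$
|y|=2\kappa\,\omega^2,\qquad \kappa(\mathbf n)\equiv|\rho|+\sigma ,\tag{6}
$$

and belongs to a linear transverse polarization. Corrections are suppressed by $Q/\omega$, provided that $\kappa$ is not much smaller than the components of $k$. We verify this condition in Section III.

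Solving Eq. (4) for $y$ gives

$$
\kappa\,\omega^2=Q\,\Lambda(Q),\qquad \Lambda(Q)=\frac1{2t}\left[\sqrt{M^2+\frac{(1+t^2)^2Q^2}{4t^2}}\pm\frac{(1-t^2)Q}{2t}\right],\tag{7}
$$

where the sign is that of $y$. For $\sin^2\theta_W=0.231$, one has $\Lambda_0\equiv\Lambda(0)=83.2$ GeV. In this section we use only $Q\le1.1$ GeV, where $\Lambda(Q)$ is within 1% of $\Lambda_0$. The first row of Eq. (3) gives $|Z/A|=Q/(2t\Lambda)\simeq Q/M$. The spacelike mode is therefore the photon, with a small admixture of $Z$, and it obeys

$$
\omega^2\simeq|\mathbf q|^2-(\kappa/\Lambda_0)^2\,\omega^4 .\tag{8}
$$

Although $k_F=0$, the photon has acquired a subluminal dimension-six dispersion relation.

Now let a nucleus of mass $m$, charge number $Z_A$ and energy $E\gg m$ emit this photon and remain in its ground state. Other channels can only increase the energy loss. Put $x=\omega/E$, and let $p_\perp$ be the component of the initial momentum perpendicular to $\mathbf q$. The mass-shell condition $2p\cdot q=-Q^2$ gives

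$$
x^2p_\perp^2=(1-x)Q^2-x^2m^2 .\tag{9}
$$

The emission angle is at most $Q/\omega$, so $\mathbf n$ can be taken to be the direction of the nucleus.

In the Breit frame, the spin-averaged current tensor has no time–space entries, by rotational symmetry about the momentum transfer. Its transverse block is nonnegative. Its time–time entry is at least $4m^2Z_A^2F_C^2$, where $F_C(Q)$ is the monopole charge form factor ($G_E$ for a proton). The time component of the polarization in that frame is $e\cdot p/(m\sqrt{1+\tau})$, with $\tau=Q^2/4m^2$. For a nucleus of any spin,

$$
\overline{|\mathcal M|^2}\ge16\pi\alpha\,Z_A^2\,\frac{F_C^2}{1+\tau}\,(e\cdot p)^2 .\tag{10}
$$

The $Z$ admixture changes the amplitude by at most a few percent in the ranges used below.

Two-body phase space gives $d\Gamma=\overline{|\mathcal M|^2}\,d\omega/(16\pi E^2)$, and $(e\cdot p)^2$ averages over azimuth to $p_\perp^2/2$. The energy lost per unit length is therefore

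$$
-\frac{dE}{dz}\ge\frac{\alpha Z_A^2}{2}\int\frac{d\omega}{\omega}\,\left[(1-x)Q^2-x^2m^2\right]_+\frac{F_C^2(Q)}{1+\tau},\tag{11}
$$

where $[\,\cdot\,]_+$ is the positive part. For a soft photon and a point charge, this is the Frank–Tamm formula for one polarization. Changing variables with Eq. (7), we find

$$
-\frac{dE}{dz}\ge\frac{\alpha Z_A^2}{4}\int dQ\,\left[Q\left(1-\frac{\sqrt{QQ_1}}{m}\right)-Q_1\right]_+\frac{F_C^2(Q)}{1+\tau},\qquad Q_1\equiv\frac{\Lambda_0m^2}{\kappa E^2}.\tag{12}
$$

The right side increases with both $\kappa$ and $E$.

For a heavy nucleus, the kinematic threshold alone is misleading, because the form factor suppresses emission there. We instead use a range of $Q$ in which $F_C$ is known to be sizable. Nuclei with mass number $A\le56$ have $m<52.2$ GeV and rms charge radius $r<3.8$ fm [14]. Since $\sin u/u\ge1-u^2/6$, a nonnegative charge density satisfies

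$$
F_C\ge1-Q^2r^2/6\ge0.11\qquad\text{for }Q\le0.12\ {\rm GeV}.
$$

Suppose that $\kappa E^2>2.1\times10^6\ {\rm GeV}^2$. Then $Q_1<0.108$ GeV, and $x=\sqrt{QQ_1}/m<0.0022$ in this range. The interval $0.11\le Q\le0.12$ GeV alone contributes

$$
-\frac{dE}{dz}\ge\frac\alpha4\,(6.7\times10^{-5}\ {\rm GeV}^2)(0.11)^2(0.99)>10^{-9}\ {\rm GeV}^2\simeq5\times10^6\ {\rm GeV/m}.\tag{13}
$$

For a proton, larger $Q$ can be used. If $\kappa E^2>220\ {\rm GeV}^2$, then $Q_1<0.34$ GeV. On $0.9\le Q\le1.1$ GeV, the bracket in Eq. (12) exceeds $0.029$ GeV, the measured $G_E$ exceeds $0.1$ [15], and $1+\tau<1.35$. The loss is more than $7\times10^{-8}\ {\rm GeV}^2$, so Eq. (13) holds here as well.

At this rate a particle loses $10^{11}$ GeV in 20 km, and the same lower bound applies at every higher energy. To arrive with energy $E$, it would have needed more than $7\times10^{17}$ GeV when it was one astronomical unit from the Earth. Such a path involves millions of emissions and negligible magnetic deflection. We conclude that a cosmic ray arriving with energy $E$ along $\mathbf n$ requires

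$$
|\rho(\mathbf n)|+\sigma(\mathbf n)\le\frac{C}{E^2},\qquad C=\begin{cases}2.1\times10^6\ {\rm GeV}^2,&A\le56,\\[2pt]220\ {\rm GeV}^2,&\text{proton.}\end{cases}\tag{14}
$$

This limits both signs of $\rho$, and also the birefringent term $\sigma$.

## III. Results and Conclusions

We apply Eq. (14) to the nine events in Table I, taken from the published lists of the Pierre Auger Observatory [16] and the Telescope Array [17]. They were chosen for their high energies and their spread over the sky. The direction of motion $\mathbf n_i$ is opposite to the listed arrival direction.

**Table I.** The events used.

| $i$ | Event | $E$ (EeV) | R.A. (deg) | Dec. (deg) |
|---|---|---|---|---|
| 1 | Auger, 2020 day 163 | 155 | 107.2 | −47.6 |
| 2 | Auger, 2016 day 21 | 122 | 231.4 | −34.0 |
| 3 | Auger, 2008 day 18 | 124 | 352.5 | −20.8 |
| 4 | Auger, 2005 day 186 | 127 | 45.8 | −1.7 |
| 5 | TA, 2008 Aug 1 | 139.0 | 152.27 | 11.10 |
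| 6 | TA, 2011 Feb 28 | 135.5 | 288.30 | 0.34 |
| 7 | TA, 2008 Aug 10 | 122.2 | 347.73 | 39.46 |
| 8 | TA, 2012 Apr 11 | 101.0 | 219.66 | 38.46 |
| 9 | TA, 2009 Mar 28 | 80.7 | 99.16 | 62.77 |

To allow for measurement errors, we lower every energy by 30% and permit an rms error of $2^\circ$ in the directions. We do not assign a confidence level. All of the bounds scale as the inverse square of the energy calibration.

The 19 components of $k$ split into a scalar $u$, a vector $\mathbf v$, and three symmetric traceless matrices $S$, $P$ and $R$. The last two are the birefringent part. Appendix A shows that, with $\kappa_i=\kappa(\mathbf n_i)$,

$$
(1.17)^2\left(4u^2+\tfrac43\mathbf v^2+\tfrac2{15}{\rm tr}\,S^2\right)+\tfrac{16}5\,{\rm tr}\,(P^2+R^2)\le\sum_i\kappa_i^2 .\tag{15}
$$

It also shows that no Cartesian component of $k$ exceeds $2.02\,(\sum_i\kappa_i^2)^{1/2}$. The left side of Eq. (15) is positive definite, so no combination of coefficients can hide from all nine events.

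The listed energies give $\sum_i(100\ {\rm EeV}/E_i)^4=5.764$. After the 30% reduction, Eq. (14) yields

$$
\Big(\sum_i\kappa_i^2\Big)^{1/2}\le C\,\Big(\sum_i(0.7E_i)^{-4}\Big)^{1/2}=\begin{cases}1.03\times10^{-15},&A\le56,\\[2pt]1.08\times10^{-19},&\text{protons.}\end{cases}\tag{16}
$$

We can now check the condition stated after Eq. (6). Suppose that Eq. (16) is violated by a factor $\eta>1$. Then some event has $\kappa_i\ge\eta\,C/(0.7E_i)^2$. For the energies of Table I, this implies $\kappa_i\ge0.17\,(\sum_j\kappa_j^2)^{1/2}$, which is at least one twelfth of the largest component of $k$. The expansion of Section II is valid for that event, and that event alone gives the contradiction.

Combining Eqs. (15) and (16), we obtain our main result,

$$
\boxed{\;\left|(k_W)^{\kappa\lambda\mu\nu}\right|<2.1\times10^{-15}\;}\tag{17}
$$

for every component, with all 19 allowed to vary at once. Table II gives the separate bounds.

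**Table II.** Simultaneous upper bounds. The last column applies only if all nine primaries were protons, which is not established.

| Quantity | Components | Any $A\le56$ | Protons |
|---|---|---|---|
| $\lvert u\rvert$ | 1 | $4.5\times10^{-16}$ | $4.7\times10^{-20}$ |
| $\lvert\mathbf v\rvert$ | 3 | $7.7\times10^{-16}$ | $8.0\times10^{-20}$ |
| $({\rm tr}\,S^2)^{1/2}$ | 5 | $2.5\times10^{-15}$ | $2.6\times10^{-19}$ |
| $[{\rm tr}(P^2+R^2)]^{1/2}$ | 10 | $5.8\times10^{-16}$ | $6.1\times10^{-20}$ |
| Any Cartesian component | 19 | $2.1\times10^{-15}$ | $2.2\times10^{-19}$ |

The family used in Refs. [3,4] is

$$
k^{\kappa\lambda\mu\nu}=\tfrac12\left(g^{\kappa\mu}X^{\lambda\nu}-g^{\kappa\nu}X^{\lambda\mu}+g^{\lambda\nu}X^{\kappa\mu}-g^{\lambda\mu}X^{\kappa\nu}\right),
$$

where $X$ is symmetric and its only nonzero entries are $X^{0j}=\xi^j/2$. Equation (5) gives $K=\tfrac12\mathbf n\cdot\boldsymbol\xi$, so that $\boldsymbol\xi=-4\mathbf v$ and

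$$
|\boldsymbol\xi|<3.1\times10^{-15}.\tag{18}
$$

This is $10^8$ times stronger than the Møller bound. It also includes $\xi_z$, which produces no sidereal variation.

Equation (17) assumes that the primaries are nuclei no heavier than iron, and that the published energies are correct within our allowance. Uranium primaries would weaken it by a factor of about 30, since $C\propto m^2r$. It also assumes that the minimal SME describes photons up to $3\times10^8$ GeV, the highest energy used in Eq. (13).

The argument does not depend on the matter coefficients vanishing exactly. Suppose that the limiting speed of the primary is below that of low-energy light by $\delta$. Appendix B shows that Eq. (14) is then replaced, for $A\le56$, by

$$
\kappa\le\max\left\{20\,\delta,\ 130\,C/E^2\right\}.\tag{19}
$$

If $\delta$ is no more than 5% of $\kappa$, every component of $k_W$ remains below $3\times10^{-13}$. For comparison, the SU(2) fraction of the proton's momentum found in Ref. [7] is 4%, which indicates the size of $\delta/\kappa$ that loops would induce. A nonbirefringent $k_F$ can be moved into $\delta$ by a change of coordinates [13]. The bounds then apply to $k_W-k_F=\cos^2\theta_W(k_W-k_B)$.

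Michel and Sher find that the sidereal amplitude of the asymmetry at the FCC-eh is typically $0.3$–$0.7$ times $(\xi_x^2+\xi_y^2)^{1/2}$ [4]. By Eq. (18), this is at most about $2\times10^{-15}$, far below any foreseeable sensitivity. Under the assumptions above, a sidereal signal at such a collider would have to come from another sector of the SME. The bounds on $k_W$ can themselves be improved by identifying light primaries at the highest energies, which could gain up to four more orders of magnitude.

## Appendix A: Computation of the Sky Coverage

Define the $3\times3$ matrices

$$
a^{jk}=k^{0j0k},\qquad b^{jk}=\tfrac14\epsilon^{jpq}\epsilon^{krs}k^{pqrs},\qquad d^{jk}=\tfrac12k^{0jpq}\epsilon^{pqk}.
$$

Up to sign, each nonzero component of $k$ is an entry of one of these. The vanishing double trace gives ${\rm tr}\,a={\rm tr}\,b$, and the cyclic identity gives ${\rm tr}\,d=0$. As in the photon sector [13], we can therefore write

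$$
a=u\mathbb 1+S+P,\qquad b=u\mathbb 1+S-P,\qquad d^{jk}=R^{jk}+\epsilon^{jkl}v^l .\tag{A1}
$$

With $\mathbf h=\mathbf n\times\mathbf e$, Eq. (5) reads $K=\mathbf e\cdot a\mathbf e+\mathbf h\cdot b\mathbf h-2\,\mathbf e\cdot d\mathbf h$. Setting $\boldsymbol\mu=\mathbf e+i\mathbf h$ and $\Psi=P+iR$, we find

$$
\rho=2u-2\,\mathbf v\cdot\mathbf n-\mathbf n\cdot S\mathbf n,\qquad\sigma=|\boldsymbol\mu\cdot\Psi\boldsymbol\mu| .\tag{A2}
$$

The averages over the sphere are

$$
\langle\rho^2\rangle=4u^2+\tfrac43\mathbf v^2+\tfrac2{15}{\rm tr}\,S^2,\qquad\langle\sigma^2\rangle=\tfrac45\,{\rm tr}\,(P^2+R^2).\tag{A3}
$$

The second follows because $w=\boldsymbol\mu\boldsymbol\mu^T/2$ is a unit vector in the five-dimensional irreducible representation of the rotation group.

Consider $\rho$ first. Expand it in the nine real spherical harmonics $\mathcal Y_a$ of degree at most two, normalized to unit mean square. With $c_{ij}=\mathbf n_i\cdot\mathbf n_j$, the addition theorem gives

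$$
\sum_a\mathcal Y_a(\mathbf n_i)\mathcal Y_a(\mathbf n_j)=9G_{ij},\qquad G_{ij}=\tfrac16\left(5c_{ij}^2+2c_{ij}-1\right).\tag{A4}
$$

The matrix $\mathcal Y_a(\mathbf n_i)$ is square, so $\sum_i\rho_i^2\ge9\lambda_{\min}(G)\langle\rho^2\rangle$. The entries are listed in Table III.

**Table III.** Values of $c_{ij}$ above the diagonal and $G_{ij}$ below it.

| | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| **1** | 1 | .099 | −.001 | .345 | .325 | −.679 | −.725 | −.661 | −.351 |
| **2** | −.126 | 1 | −.202 | −.808 | .046 | .449 | −.639 | .288 | −.752 |
| **3** | −.167 | −.200 | 1 | .569 | −.929 | .405 | .494 | −.719 | −.438 |
| **4** | .047 | .108 | .293 | 1 | −.284 | −.462 | .389 | −.797 | .247 |
| **5** | .030 | −.150 | .243 | −.194 | 1 | −.705 | −.608 | .415 | .441 |
| **6** | −.009 | .151 | .105 | −.143 | .013 | 1 | .396 | .289 | −.446 |
| **7** | .030 | −.039 | .201 | .089 | −.061 | .096 | 1 | .022 | .436 |
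| **8** | −.023 | −.002 | .024 | .097 | .115 | −.001 | −.159 | 1 | .371 |
| **9** | −.181 | .054 | −.153 | −.034 | .142 | −.149 | .137 | .072 | 1 |

Gaussian elimination on the tabulated $G-0.3\,\mathbb 1$ gives the pivots

$$
0.700,\ \ 0.677,\ \ 0.582,\ \ 0.474,\ \ 0.421,\ \ 0.419,\ \ 0.574,\ \ 0.573,\ \ 0.221 .
$$

All are positive. Rounding the entries moves an eigenvalue by at most $0.004$, so $\lambda_{\min}(G)>0.29$.

To include direction errors, differentiate Eq. (A4) twice along a great circle with arc length $s$. This gives $\sum_a(d\mathcal Y_a/ds)^2=18$, and hence $|d\rho/ds|\le\sqrt{18\langle\rho^2\rangle}$. For an rms error of $2^\circ=0.0349$, the triangle inequality gives

$$
\Big(\sum_i\rho_i^2\Big)^{1/2}\ge\left(\sqrt{9\times0.29}-3\sqrt{18}\times0.0349\right)\langle\rho^2\rangle^{1/2}\ge1.17\,\langle\rho^2\rangle^{1/2}.\tag{A5}
$$

For $\sigma$, introduce the $5\times5$ Hermitian matrix $T=\sum_iw_iw_i^\dagger$. Equations (A2) and (A3) give $\sum_i\sigma_i^2\ge5\lambda_{\min}(T)\langle\sigma^2\rangle$. Since $|w_i^\dagger w_j|=[(1+c_{ij})/2]^2$, we have

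$$
{\rm tr}\,T=9,\qquad{\rm tr}\,T^2=9+2\sum_{i<j}\left(\frac{1+c_{ij}}2\right)^4=16.90 .
$$

Five eigenvalues with these moments satisfy

$$
\lambda_{\min}(T)\ge\tfrac95-\sqrt{\tfrac45\left({\rm tr}\,T^2-\tfrac{81}5\right)}>1 .
$$

Under parallel transport $\|dw/ds\|=1$, so $|d\sigma/ds|\le\sqrt{5\langle\sigma^2\rangle}$. Therefore

$$
\Big(\sum_i\sigma_i^2\Big)^{1/2}\ge\sqrt5\,(1-3\times0.0349)\,\langle\sigma^2\rangle^{1/2}\ge2\,\langle\sigma^2\rangle^{1/2}.\tag{A6}
$$

Equation (15) follows from Eqs. (A3), (A5) and (A6), since $\kappa_i^2\ge\rho_i^2+\sigma_i^2$.

Finally, a symmetric traceless matrix obeys $S_{jj}^2\le\frac23{\rm tr}\,S^2$, and $S_{jk}^2\le\frac12{\rm tr}\,S^2$ for $j\ne k$. Applying the Cauchy–Schwarz inequality to Eqs. (A1) and (15), the diagonal entries of $a$ and $b$ satisfy

$$
(u+S_{jj}\pm P_{jj})^2\le\left[\frac{1/4+5}{(1.17)^2}+\frac5{24}\right]\sum_i\kappa_i^2<(2.02)^2\sum_i\kappa_i^2 .
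$$

The bracket is replaced by $2.90$ for their off-diagonal entries, and by at most $0.71$ for the entries of $d$.

## Appendix B: Unequal Limiting Speeds

Let the primary have Lorentz-invariant dynamics with respect to a metric in which its limiting speed along $\mathbf n$ is $1-\delta$. In that metric the photon has virtuality $\bar Q^2=Q^2-2\delta\omega^2$, and Eq. (11) holds with $Q$ replaced by $\bar Q$. If $\delta<0$, each value of $\bar Q$ is reached at a lower $\omega$ than before, and $d\ln\omega/d\ln\bar Q$ is no smaller. Equation (14) is then unchanged.

For $\delta\ge0$, put $\gamma=E/(52.2\ {\rm GeV})$ and suppose that

$$
\kappa>20\,\delta,\qquad\kappa>10^3\,\gamma^{-1}\sqrt{\gamma^{-2}+2\delta}\,.\tag{B1}
$$

For $Q\le9.1$ GeV, Eq. (7) gives $\Lambda<90$ GeV and $dQ^2/d\ln\omega\le4.3\,Q^2$. It follows that

$$
\bar Q^2=Q\,(Q-2\delta\Lambda/\kappa)\ge Q\,(Q-9\ {\rm GeV}).
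$$

Thus $\bar Q$ crosses the interval from $0.09$ to $0.10$ GeV before $Q$ reaches $9.1$ GeV. We keep only this interval, on which $d\ln\omega\ge2\bar Q\,d\bar Q/(4.3\,Q^2)$.

Define $\omega_1=(90\ {\rm GeV}/\kappa)\sqrt{\gamma^{-2}+2\delta}$ and $\bar Q_1=\omega_1/\gamma$. By Eq. (B1), $\bar Q_1<0.09$ GeV. For $\omega\ge\omega_1$,

$$
\bar Q^2/\omega^2\ge(\omega/\omega_1)^2(\gamma^{-2}+2\delta)-2\delta\ge(\omega/\omega_1)^2\gamma^{-2},
$$

so that $\omega^2/\gamma^2\le\bar Q\bar Q_1$. The same inequality holds for $\omega<\omega_1$, because $\bar Q>\bar Q_1$. Hence $x<0.002$, and the bracket in Eq. (11) is at least $\bar Q\,(0.998\,\bar Q-0.09\ {\rm GeV})$.

On this interval $F_C\ge0.38$, and the $Z$ admixture $Q/(2t\Lambda)$ is below $0.1$. The nucleus couples to the $Z$ with strength $Q_w/(4\sin\theta_W\cos\theta_W)$ in units of the proton charge, where the weak charge satisfies $|Q_w|\le2Z_A$. This shifts the effective form factor by at most $0.12$, leaving it above $0.25$. Collecting these factors,

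$$
-\frac{dE}{dz}\gtrsim\frac\alpha2\cdot\frac2{4.3}\left(\frac{0.09}{9.1}\right)^2(0.25)^2\,(4.8\times10^{-5}\ {\rm GeV}^2)\simeq5\times10^{-13}\ {\rm GeV}^2 .
$$

This exceeds $10^{14}$ GeV per astronomical unit and again holds at all higher energies. An observed event must therefore violate one of the inequalities in Eq. (B1).

Either $\kappa\le20\,\delta$, or else $\kappa^2\le10^6\gamma^{-2}(\gamma^{-2}+\kappa/10)$. The second alternative gives $\kappa\gamma^2\le1.001\times10^5$, that is, $\kappa<130\,C/E^2$. This proves Eq. (19).
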